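\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage[all]{xy}
\usepackage{enumerate}
\usepackage[colorlinks, citecolor = blue, linkcolor = blue]{hyperref}

\newtheorem{theo}{Theorem}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{quest}{Question}

\theoremstyle{remark}
\newtheorem{exam}[theo]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}

\title[Birational self-maps without weak factorization]{Birational self-maps of threefolds and piecewise isomorphisms, without weak factorization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lamy and Sebag proved that two isomorphic dense open subsets of a smooth projective complex threefold with $h^{1,0}=h^{3,0}=0$ have piecewise isomorphic complements. We give a proof that uses neither the Weak Factorization Theorem nor the theorem of Larsen and Lunts. They are replaced by two elementary inequalities for birational morphisms, which Hironaka's elimination of indeterminacies turns into equalities.
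\end{abstract}

\maketitle

\section{Introduction}

A question of \textsc{Gromov} \cite{Gromov}, together with a question of \textsc{Larsen} and \textsc{Lunts} on the Grothendieck ring of varieties \cite[Question 1.2]{LL}, leads to the following problem.

\begin{quest}
If two dense open subsets of a complex variety are isomorphic, can their complements be cut into finitely many pieces that are isomorphic in pairs?
\end{quest}

In general they cannot, as \textsc{Lin} and \textsc{Shinder} showed for $\PP^4$ \cite{LinShinder}. In dimension 3, \textsc{Lamy} and \textsc{Sebag} obtained the following positive answer \cite{LamySebag}.

\begin{mainthm}
Let $X$ be a smooth irreducible projective complex variety of dimension $3$ with $h^{1,0}(X)=h^{3,0}(X)=0$. Suppose that a birational map $f\colon X\dashrightarrow X$ restricts to an isomorphism $U\to V$ between dense open subsets. Then $(X\setminus U)_{\mathrm{red}}$ and $(X\setminus V)_{\mathrm{red}}$ are piecewise isomorphic.
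\end{mainthm}

The proofs known to us rest on the Weak Factorization Theorem \cite{AKMW}, whose own proof requires birational cobordisms and toroidal geometry on top of resolution of singularities. It serves two purposes: to match the surfaces in the two complements and, through the motivic measure of Larsen and Lunts, to match the curves that are left over (see \S\ref{art}). In this article we remove it from both places.

We work with a single resolution $X\leftarrow Z\rightarrow X$ of $f$, and study a birational morphism $Z\to X$ without factoring it. There are three ingredients.

\begin{enumerate}[$a$)]
\item An invariant of birational morphisms that is additive, nonnegative and zero on blow-ups is zero (Lemma \ref{sandwich}). So only inequalities have to be proved.
\item The inequality for curves is a count of unknowns and equations in a linear system (Proposition \ref{curves}).
\item The inequality for surfaces holds because a class in $H^3$ vanishes on every curve (Proposition \ref{surfaces}). As in \cite{LamySebag}, the surfaces are then read off from the intermediate Jacobian.
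\end{enumerate}

Beyond textbook facts, we quote only Hironaka's theorem, the virtual Poincar\'e polynomial, Torelli's theorem, and the basic properties of intermediate Jacobians from \cite{CG}. All of these are much older than weak factorization.

Section \ref{PAG} contains ingredients $a$) and $b$), and Section \ref{JAC} contains $c$). In Section \ref{MAIN} we discuss earlier work and deduce the Main Theorem. Sections \ref{EX} and \ref{COM} offer examples and comments.

\section{Conventions}

A \emph{variety} is a reduced separated scheme of finite type over $\C$, and locally closed subsets carry their reduced structure. A \emph{threefold} is a smooth irreducible projective variety of dimension 3 with $h^{1,0}=h^{3,0}=0$; these two Hodge numbers are birational invariants. A \emph{blow-up} has a smooth irreducible center of codimension at least 2, and a \emph{tower} is a composite of blow-ups. A surface is \emph{ruled} if it is birational to the product of a curve with $\PP^1$.

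The letter $C$ always denotes a smooth irreducible projective curve \emph{of genus at least $1$}. If $\Gamma$ is any smooth irreducible projective curve, then $\Gamma\times\PP^1$ is birational to $C\times\PP^1$ exactly when $\Gamma\cong C$.

A function $\mu$ on isomorphism classes of varieties, possibly of bounded dimension, is \emph{additive} if $\mu(D)=\mu(F)+\mu(D\setminus F)$ whenever $F$ is closed in $D$.

\section{Birational and piecewise algebraic geometry}
\label{PAG}

\subsection{Birational morphisms and Hironaka's theorem}

\begin{theo}[\cite{Hironaka}]
\label{hironaka}
Let $U$ be a dense open subset of a threefold $X$.
\begin{enumerate}[$a$)]
\item If $g$ is a rational map from $X$ to a projective variety, defined on $U$, there is a tower $p\colon Z\to X$, an isomorphism over $U$, such that $gp$ is a morphism.
\item There is a tower $p\colon Z\to X$, an isomorphism over $U$, such that $p^{-1}(X\setminus U)$ is a simple normal crossings divisor.
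\end{enumerate}
\end{theo}

Let $q\colon Z\to X$ be a birational morphism of threefolds. Applying $a$) to $q^{-1}$, we get birational morphisms
\begin{equation}
\label{dominate}
T\xrightarrow{\ r\ }Z\xrightarrow{\ q\ }X\qquad\text{such that $qr$ is a tower.}
\end{equation}

\begin{lemm}
\label{sandwich}
Suppose that an integer $\delta(q)\geq 0$ is attached to every birational morphism $q$ of threefolds, that $\delta(qr)=\delta(q)+\delta(r)$, and that $\delta$ vanishes on blow-ups. Then $\delta=0$.
\end{lemm}

\begin{proof}
With $r$ as in (\ref{dominate}), we have $\delta(q)+\delta(r)=0$.
\end{proof}

Such invariants come from additive functions $\mu$ on varieties of dimension at most 2. Given $q$, choose a closed subset $B\subsetneq X$ such that $q$ is an isomorphism over $X\setminus B$, and put
$$
\mu(q):=\mu(q^{-1}(B))-\mu(B).
$$
Enlarging $B$ does not change this value. Hence it is independent of $B$, and $\mu(qr)=\mu(q)+\mu(r)$. One may take for $B$ the indeterminacy locus of $q^{-1}$, which has dimension at most 1.

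The next lemma is classical (compare \cite[Proposition 10]{CTS}).

\begin{lemm}
\label{chains}
Let $q\colon Z\to X$ be a birational morphism of threefolds, and let $K$ be a field containing $\C$.
\begin{enumerate}[$a$)]
\item The map $Z(K)\to X(K)$ is surjective.
\item Two points $z,z'\in Z(K)$ with the same image $x$ are joined by a chain in the fiber $Z_x$: there are $K$-morphisms $h_1,\dots,h_m\colon\PP^1_K\to Z_x$ with $h_1(0)=z$, $h_i(\infty)=h_{i+1}(0)$ and $h_m(\infty)=z'$.
\end{enumerate}
\end{lemm}

\begin{proof}
The fiber of a blow-up over a $K$-point is a projective space over $K$. This gives $a$) for towers, hence for all $q$ by (\ref{dominate}).

For a tower, $b$) follows by induction on its length. Indeed, each member of a chain lifts through the next blow-up: lift its generic point by $a$), and extend by properness. Two points to be connected then lie in one fiber of this blow-up, and we join them by a line. In general, take $r$ as in (\ref{dominate}), lift $z,z'$ to $T(K)$ by $a$), join the lifts in $T_x$, and apply $r$.
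\end{proof}

\subsection{Additive functions and piecewise isomorphisms}

We use three kinds of additive functions.

The \emph{virtual Poincar\'e polynomial} $P(D)\in\Z[u]$ is additive, and equals $\sum b_i(D)u^i$ if $D$ is smooth and projective. If $\dim D\leq d$, its coefficient of $u^{2d}$ is the number of irreducible components of dimension $d$ (see \cite[\S 4.5]{Fulton}).

If $\Sigma$ is an irreducible variety and $\dim D\leq\dim\Sigma$, let $n_\Sigma(D)$ be the number of irreducible components of $D$ birational to $\Sigma$. It is additive, since it counts the points of $D$ whose residue field is $\C$-isomorphic to $\C(\Sigma)$.

The third function extends $n_C$ to dimension 2.

\begin{lemm}
\label{kappa}
There is an additive function $\kappa_C$ on varieties of dimension at most $2$ that equals $n_C$ in dimension at most $1$, and $n_{C\times\PP^1}$ on smooth projective surfaces.
\end{lemm}

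\begin{proof}
Choose a smooth affine open subset $W\subset D$, empty or of pure dimension 2, with $\dim(D\setminus W)\leq1$. Choose a smooth projective $S$ containing $W$ as a dense open subset, and set
$$
\kappa_C(D):=n_{C\times\PP^1}(D)+n_C(D\setminus W)-n_C(S\setminus W).
$$
This is independent of $S$, because a birational map between smooth projective surfaces contracts only rational curves. It is independent of $W$, because shrinking $W$ to $W'$ adds $n_C(W\setminus W')$ to both $n_C(D\setminus W)$ and $n_C(S\setminus W)$. Given a closed subset $F\subset D$, we can choose $W$ so that each of its components lies in $F$ or in $D\setminus F$; this gives additivity. The stated values are obtained with $W=\emptyset$ and with $S=D$.
\end{proof}

\begin{lemm}
\label{criterion}
Two varieties $D,D'$ of dimension at most $2$ are piecewise isomorphic if they have the same $P$, the same $\kappa_C$ for every $C$, and the same $n_\Sigma$ for every non-rational irreducible surface $\Sigma$.
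\end{lemm}

\begin{proof}
The $n_\Sigma$ match the non-rational components of dimension 2, and the coefficient of $u^4$ in $P$ then matches the rational ones. So we can remove isomorphic open subsets from $D$ and $D'$ and be left with varieties of dimension at most 1. By additivity, these have the same $P$ and the same $\kappa_C=n_C$. The $n_C$ match their non-rational curves, and the coefficient of $u^2$ then matches the rational ones. Removing isomorphic open subsets again leaves two finite sets with the same $P$, that is, with the same cardinality.
\end{proof}

\subsection{The curves of an exceptional locus}

\begin{prop}
\label{curves}
For every birational morphism $q\colon Z\to X$ of threefolds, $\kappa_C(q)=0$.
\end{prop}

\begin{proof}
This holds for a blow-up, since the exceptional divisor is a plane over a point or a $\PP^1$-bundle over a curve. By Lemma \ref{sandwich}, it is enough to prove $\kappa_C(q)\leq0$.

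Let $B$ be the indeterminacy locus of $q^{-1}$. Composing $q$ with a tower does not change $\kappa_C(q)$, so we may assume that $D=q^{-1}(B)$ is a simple normal crossings divisor, with $q$ still an isomorphism over $X\setminus B$. Let $E_1,\dots,E_v$ be the components of $D$ birational to $C\times\PP^1$. Let $e$ be the number of double curves of $D$ (components of the intersection of two components) isomorphic to $C$. Inclusion-exclusion gives $\kappa_C(D)=v-e$, so we must show that
$$
v-e\leq n_C(B).
$$
We do so by defining a vector space whose dimension lies between these numbers.

Fix birational maps $E_i\dashrightarrow C\times\PP^1$. The resulting projections $\pi_i\colon E_i\to C$ are morphisms, because $C$ is not rational. Call a morphism $\gamma\colon C\to E_i$ a \emph{section} of $E_i$ if $\pi_i\gamma$ is an automorphism of $C$. Sections are closed immersions, and every $E_i$ has one, coming from a general curve $C\times\{t\}$. Given $\lambda\in\Q^v$, a component $E$ of $D$ and a morphism $\gamma\colon C\to E$, put
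$$
\lambda(E,\gamma):=\begin{cases}\lambda_i&\text{if $E=E_i$ and $\gamma$ is a section of $E_i$,}\\ 0&\text{otherwise.}\end{cases}
$$
Let $\Lambda\subset\Q^v$ be the space of those $\lambda$ for which this number depends only on the morphism $\gamma\colon C\to D$, and not on $E$. For $\lambda\in\Lambda$ we denote it by $\lambda(\gamma)$.

\medskip
\emph{Step 1: $\dim\Lambda\geq v-e$.} For $E\neq E'$, the equation $\lambda(E,\gamma)=\lambda(E',\gamma)$ reads $0=0$ unless $\gamma$ is an isomorphism onto a component of $E\cap E'$. In that case the equation depends only on this double curve. So $\Lambda$ is defined by at most $e$ linear equations.

\medskip
\emph{Step 2: for $\lambda\in\Lambda$, the number $\lambda(\gamma)$ depends only on $q\gamma$.} Morphisms $C\to Z$ are the same as $K$-points of $Z$, where $K=\C(C)$. By Lemma \ref{chains}, it is enough to compare $\gamma=h(0)$ and $\gamma'=h(\infty)$ for a morphism $h\colon\PP^1_K\to D$. Now $h$ factors through a component $E$ of $D$. If $E$ is not one of the $E_i$, then $\lambda(\gamma)=0=\lambda(\gamma')$. If $E=E_i$, then $\pi_i\gamma=\pi_i\gamma'$, because every $K$-morphism $\PP^1_K\to C_K$ is constant. So again $\lambda(\gamma)=\lambda(\gamma')$.

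\medskip
\emph{Step 3: $\dim\Lambda\leq n_C(B)$.} For each closed point or irreducible curve $\Gamma$ in $B$, lift the normalization $\widetilde\Gamma\to B$ to a morphism $\ell_\Gamma\colon\widetilde\Gamma\to D$, using Lemma \ref{chains} with the field $\C(\Gamma)$. Given $\gamma\colon C\to D$, let $\Gamma$ be the image of $q\gamma$. Then $q\gamma=q\ell_\Gamma\rho$ for a surjection $\rho\colon C\to\widetilde\Gamma$, and $\lambda(\gamma)=\lambda(\ell_\Gamma\rho)$ by Step 2. If $\rho$ is not an isomorphism, then $\ell_\Gamma\rho$ is not a closed immersion and this number is zero. If $\rho$ is an isomorphism, then $\Gamma$ is one of the $n_C(B)$ components of $B$ birational to $C$, and the linear form $\lambda\mapsto\lambda(\ell_\Gamma\rho)$ depends only on $\Gamma$.

Thus there are at most $n_C(B)$ distinct nonzero forms $\lambda\mapsto\lambda(\gamma)$ on $\Lambda$. They span the dual of $\Lambda$, since a section of $E_i$ gives the coordinate $\lambda_i$.
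\end{proof}

\section{Jacobians}
\label{JAC}

\subsection{Principally polarized abelian varieties}

Let $J$ be a principally polarized abelian variety. A \emph{factor} of $J$ is a nonzero abelian subvariety on which the polarization is principal and indecomposable.

\begin{theo}[{\cite[Lemma 3.20, Corollary 3.23]{CG}, \cite[VI.9]{Debarre}}]
\label{factors}
There is a decomposition $J=A_1\times\dots\times A_m$ into indecomposable principally polarized abelian varieties. For any such decomposition, the $A_i$ are the only factors of $J$.
\end{theo}

We shall use that the $A_i$ are unique as subvarieties, not just up to isomorphism. The reason is that the irreducible components of the theta divisor of $J$ are the pull-backs of the theta divisors of the $A_i$, and $A_i$ is the group of translations preserving each component other than the $i$-th.

The Jacobian $J(C)$ is indecomposable, and it determines $C$ by Torelli's theorem \cite[pp.~338, 359]{GH}.

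\subsection{Intermediate Jacobians and blow-ups}

For a threefold $X$, the Hodge structure and the cup product on $H^3(X,\Z)/\text{torsion}$ define a principally polarized abelian variety $J(X)$ \cite[\S 3]{CG}. We write $j_C(X)$ for the number of its factors isomorphic to $J(C)$ as polarized varieties.

Pull-back by a birational morphism $Z\to X$ preserves the Hodge decomposition and the unimodular cup product. It therefore identifies $J(X)$, with its polarization, with an abelian subvariety of $J(Z)$.

\begin{prop}[{\cite[Lemma 3.11]{CG}}]
\label{blowup}
Let $X'\to X$ be a blow-up of a threefold. If the center is a point, then $J(X')=J(X)$. If it is a curve $\Gamma$, with exceptional divisor $\iota\colon F\hookrightarrow X'$ and projection $\pi\colon F\to\Gamma$, then $J(X')=J(X)\times J(\Gamma)$ as principally polarized abelian varieties, where $J(\Gamma)$ is embedded by $\iota_*\pi^*\colon H^1(\Gamma,\Z)\to H^3(X',\Z)$.
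\end{prop}

The normal bundle $N_F$ has degree $-1$ on the fibers of $\pi$. Hence
\begin{equation}
\label{nonzero}
\iota^*\iota_*\pi^*a=c_1(N_F)\cup\pi^*a\neq0\qquad\text{for every nonzero } a\in H^1(\Gamma,\Q),
\end{equation}
since $\pi_*$ sends this class to $-a$.

\subsection{The surfaces of an exceptional locus}

\begin{prop}
\label{surfaces}
Let $q\colon Z\to X$ be a birational morphism of threefolds. Then $n_\Sigma(q)=0$ for every non-ruled irreducible surface $\Sigma$, and
$$
n_{C\times\PP^1}(q)=j_C(Z)-j_C(X).
$$
\end{prop}

\begin{proof}
For any irreducible surface $\Sigma$, the number $n_\Sigma(q)$ counts the prime divisors birational to $\Sigma$ that $q$ contracts. So it is nonnegative, and Lemma \ref{sandwich} gives the first assertion. The second holds for blow-ups, by Proposition \ref{blowup}, Theorem \ref{factors} and Torelli's theorem. By Lemma \ref{sandwich} again, it is enough to prove
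$$
j_C(Z)-j_C(X)\leq n_{C\times\PP^1}(q).
$$

Take $r\colon T\to Z$ as in (\ref{dominate}). Let $\Gamma_i$ be the centers of the tower $qr$, let $F_i$ be the corresponding exceptional divisors, and let $E_i\subset T$ be their strict transforms. We have
$$
J(X)\subset J(Z)\subset J(T)=J(X)\times\prod_iJ(\Gamma_i),
$$
where only the non-rational curves $\Gamma_i$ contribute. A factor of $J(Z)$ is a factor of $J(T)$. By Theorem \ref{factors} and Torelli's theorem, $j_C(Z)-j_C(X)$ is therefore the number of indices $i$ with $\Gamma_i\cong C$ and $J(\Gamma_i)\subset J(Z)$.

We claim that for such an $i$, the divisor $E_i$ is not contracted by $r$. Choose a nonzero $a\in H^1(\Gamma_i,\Q)$, and let $\alpha\in H^3(T,\Q)$ be the pull-back of $\iota_*\pi^*a$. Since $J(\Gamma_i)\subset J(Z)$, we can write $\alpha=r^*\beta$ with $\beta\in H^3(Z,\Q)$. Let $S$ be a desingularization of $E_i$. The morphism $S\to F_i$ is birational, so it induces an injection on rational cohomology, and $\alpha$ is nonzero on $S$ by (\ref{nonzero}). Hence $\beta$ is nonzero on $r(E_i)$. As $H^3$ of a curve or a point vanishes, $r(E_i)$ is a surface.

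Now $r$ is an isomorphism over the complement of a subset of codimension at least 2 in $Z$. So these $r(E_i)$ are distinct prime divisors, birational to $C\times\PP^1$. They are contracted by $q$, because the $E_i$ are contracted by $qr$.
\end{proof}

\section{The main theorem}
\label{MAIN}

\subsection{State of the art}
\label{art}

Here is how the argument relates to earlier work.

\begin{enumerate}[$a$)]
\item Lamy and Sebag \cite{LamySebag} follow the exceptional divisors along a weak factorization of $f$, and match them by Theorem \ref{factors} and Torelli's theorem. For the remaining curves they use \cite[Proposition 6]{LiuSebag}, which depends on weak factorization through \cite{LL}. Our use of Jacobians comes from \cite{LamySebag}, and the dimension-by-dimension matching in Lemma \ref{criterion} from \cite{LamySebag,LiuSebag}.

\item The shortest earlier treatment of the surfaces that we know is that of Lin and Shinder \cite[Proposition 2.6]{LinShinder}, stated for rationally connected varieties. They use weak factorization to reduce a formula like that of Proposition \ref{surfaces} to the case of one blow-up. We take from them the use of invariants that are additive under composition. In \cite{LinShinder2} they extend the matching of surfaces to all varieties of dimension 3, building on that proposition.

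\item The function $\kappa_C$ is the coefficient of $C$ in the measure of Larsen and Lunts, restricted to dimension at most 2, where its existence is elementary. Proposition \ref{curves} would follow from the existence of this measure in dimension 3. A related and finer pairing of the strata of an exceptional divisor has been obtained by \textsc{Burke} \cite{Burke} with the minimal model program.

\item Dominating a birational morphism by a tower is an old device \cite{CG,CTS}. With Hironaka's theorem and intermediate Jacobians, \textsc{Frumkin} \cite{Frumkin} showed that the maximal genus of the centers is the same in resolutions of $f$ and of $f^{-1}$; see also \cite{Lamy}.
\end{enumerate}

Thus Propositions \ref{curves} and \ref{surfaces} are known consequences of weak factorization. Our contribution is their direct proof through the two inequalities, which we have not found in the literature.

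\subsection{Proof of Main Theorem}

By Theorem \ref{hironaka} there is a commutative diagram
$$
\xymatrix{&Z\ar[dl]_{p}\ar[dr]^{q}&\\ X\ar@{-->}[rr]_{f}&&X}
$$
of threefolds, where $p,q$ are birational morphisms and $p$ is an isomorphism over $U$. The open subset $p^{-1}(U)$ of $q^{-1}(V)$ maps isomorphically onto $V$, so it is also closed in $q^{-1}(V)$. As $Z$ is irreducible, the two sets are equal, and $q$ is an isomorphism over $V$. For every additive function $\mu$ on varieties of dimension at most 2, we get
$$
\mu(X\setminus U)+\mu(p)=\mu\bigl(Z\setminus p^{-1}(U)\bigr)=\mu(X\setminus V)+\mu(q).
$$
For each function $\mu$ in Lemma \ref{criterion}, we have $\mu(p)=\mu(q)$. Indeed, both are equal to:
\begin{itemize}
\item $P(Z)-P(X)$ if $\mu=P$, since $P$ is additive in every dimension;
\item $0$ if $\mu=\kappa_C$, by Proposition \ref{curves};
\item $0$ if $\mu=n_\Sigma$ with $\Sigma$ not ruled, by Proposition \ref{surfaces};
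\item $j_C(Z)-j_C(X)$ if $\mu=n_{C\times\PP^1}$, by Proposition \ref{surfaces}.
\end{itemize}
Hence $\mu(X\setminus U)=\mu(X\setminus V)$ for all these functions, and Lemma \ref{criterion} shows that $X\setminus U$ and $X\setminus V$ are piecewise isomorphic. \qed

\section{Examples}
\label{EX}

\begin{exam}
The functions $\kappa_C$ cannot be dropped from Lemma \ref{criterion}. If $C'\not\cong C$ has the same genus as $C$, then $\PP^2\sqcup C$ and $\PP^2\sqcup C'$ have the same $P$ and the same components of dimension 2. They are not piecewise isomorphic, since $\kappa_C$ takes the values 1 and 0 on them.
\end{exam}

\begin{exam}
Here are two instances of the linear system of Proposition \ref{curves}. First blow up a curve $B\cong C$, and then a section of the exceptional divisor. We get $v=2$, $e=1$ and the equation $\lambda_1=\lambda_2$, so $\dim\Lambda=1=n_C(B)$. Next blow up a point $B$, and then a smooth cubic $C$ in the exceptional plane. We get $v=e=1$ and the equation $\lambda_1=0$, so $\dim\Lambda=0=n_C(B)$.
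\end{exam}

\section{Further comments}
\label{COM}

\subsection{Two threefolds}
The proof applies unchanged to a birational map $X\dashrightarrow Y$ between threefolds with $b_2(X)=b_2(Y)$ and $J(X)\cong J(Y)$ as polarized varieties, since then $P(X)=P(Y)$ and $j_C(X)=j_C(Y)$. The blow-up of a point shows that the condition on $b_2$ is needed.

\subsection{The base field}
The proof of Proposition \ref{curves} uses no Hodge theory. For the surfaces, some input that is sensitive to the base field, here Torelli's theorem over $\C$, cannot be avoided: the analogue of the Main Theorem fails for $\PP^3$ over $\Q$, because non-isomorphic curves of genus one can have the same Jacobian \cite{LinShinder}.

\end{document}
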